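# The Range of Activated Processes in Soft Sphere Glass

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that an activated process in a soft sphere glass cannot change the energy by a purely local motion. If two minima, or a minimum and a transition state, differ in energy by $\delta E$, the quartic mean displacement at distances of order $R$ from the core is at least $c|\delta E|/R^2$. This is the Eshelby law of continuum elasticity, obtained here as a lower bound for the full nonlinear model, with no assumption on elastic moduli, soft modes or the statistics of the disorder. The exponent is optimal. In infinite volume we also prove that the only exponentially localised jumps are permutations of identical spheres.

## 1. INTRODUCTION AND MOTIVATION

Near the glass transition a liquid relaxes through rare jumps between minima of its potential energy. The growth of the barriers on cooling is often attributed to growth of the region that rearranges [1], so one would like to know how far a single jump extends.

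Lancaster and Parisi [2] examined this question in a simulation of 512 soft spheres. After cooling their configurations they found two kinds of jump. Some permute a few spheres and leave the rest fixed. The others change the energy, and slightly displace the whole sample. They measured the size of the jumps with a radial profile $C_1(r)$ and a correlator $C_2(r)$, and called for theoretical predictions.

Later simulations established a picture of a small core [3] surrounded by an elastic field [4,5]. Continuum elasticity predicts that this field decays as $r^{-2}$ [6], and allows the force dipole of the core to be read from it [7]. In a glass, however, continuum elasticity is an assumption. It fails on increasingly long scales near marginal stability [8], and the extent to which plastic events screen it is debated [9]. The closest rigorous results we know concern defects in strictly stable crystals [10] and linear, uniformly elliptic random media [11]. Neither setting covers the minima of a glass.

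Our aim is to obtain the tail from the particle model itself, for every minimum. For an inverse power potential an energy change is also a force dipole. Force balance then requires a stress of order $\delta E/R^3$ at distance $R$. By itself this forces only displacements of the same order, since they might vary erratically from sphere to sphere. We show that non-negativity of the Hessian supplies the missing factor $R$, without any gap in its spectrum. The nonlinear errors are controlled by the fourth power of the displacement, which is the weight adopted empirically in [2].

Our results concern cooled configurations in large boxes. They are lower bounds, and do not give numerical predictions for the small system of [2].

Section 2 defines the model and states the main theorem, which sections 3 and 4 prove. Section 5 characterises the permutation jumps, and section 6 draws the consequences for $C_1$ and $C_2$. The appendix shows that the exponent cannot be improved.

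## 2. THE SETTING

### 2.1 The Model

There are $N$ spheres in a periodic cube of side $L$. They have sizes $\sigma_1=1$ and $\sigma_2\in(1,2]$, in any proportion; ref. [2] uses an equal mixture with $\sigma_2=1.2$. A *bond* $e=(i,j)$ joins sphere $i$ to a periodic image of sphere $j$. Each bond is counted once, and $z_e\ne0$ is its vector. The energy of a configuration $x$ is

$$E(x)=\sum_e\phi_e(z_e),\qquad \phi_e(z)=(\sigma_e/|z|)^{12},\tag{2.1}$$

where $\sigma_e$ is the mean size of the two spheres.

For a field $v$ on the spheres put $D_ev=v_j-v_i$ and $\bar v_e=(v_i+v_j)/2$. We often omit the index $e$. For a scalar field $\theta$,

$$D(\theta v)=\bar\theta\,Dv+\bar v\,D\theta .\tag{2.2}$$

Write $f=\nabla\phi(z)$ and $K=\nabla^2\phi(z)$. The configuration is an *equilibrium* if

$$\sum_e f\cdot Dv=0\quad\text{for every } v,\tag{2.3}$$

and its Hessian is $H_x(v,w)=\sum_e Dv\cdot K\,Dw$. An equilibrium is *stable* if $H_x\ge0$. This includes every local minimum, however marginal. A *transition state* is an equilibrium whose Hessian has exactly one negative eigenvalue.

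### 2.2 Displacement

Let $x$ be stable, and let $y=x+u$ be either stable or a transition state. They need not be adjacent in the landscape. Put

$$\delta E=E(y)-E(x),\qquad \Delta_i=|u_i|^2 .$$

Let $a\in(0,1]$ be a lower bound for the bond lengths in both configurations. Outside section 5 and the appendix, **all constants depend only on $a$**, and $\lesssim$ denotes an inequality up to such a constant.

Choose any point as centre and let $r_i$ be its periodic distance from $x_i$. Define

$$S=\sum_{R<r_i\le100R}\Delta_i,\qquad M=\sum_{R<r_i\le100R}\Delta_i^2,\qquad Q_p=\sum_{r_i>R}|u_i|^p .$$

We call a radius $R\in[1,L/200]$ *admissible* if $|u_i|\le R/4$ for all $i$, and $|u_i|\le a/4$ whenever $r_i>R$. The rearrangement inside the ball is otherwise arbitrary.

**Theorem 1.** *Let $p=4$ if $y$ is stable and $p=3$ if it is a transition state. For every centre and every admissible $R$,*

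$$|\delta E|\le C_0\left(\sqrt{RS}+\sqrt{R^3M}+Q_p+R^{-6}\right).\tag{2.4}$$

We say that the ball of radius $R$ *contains the core* if $R$ is admissible and $Q_p\le|\delta E|/(4C_0)$. This excludes the possibility that the energy change comes from another event elsewhere in the box. For $\delta E\neq0$ put

$$R_0=\max\left\{1,\ 4\max_i|u_i|,\ |\delta E|,\ (4C_0/|\delta E|)^{1/6}\right\}.$$

**Corollary.** *Let $\delta E\ne0$ and $R_0\le R\le L/200$.*

*(a) If the ball contains the core, then*

$$M\gtrsim\frac{\delta E^4}{R^5},\qquad S\gtrsim\min\left\{\frac{\delta E^2}{R},\frac{|\delta E|}{R^{3/2}}\right\}.\tag{2.5}$$

*If also $|u_i|\le1/R$ in the shell $R<r_i\le100R$, then $S\gtrsim\delta E^2/R$.*

*(b) If $y$ is stable, then (2.5) holds with $Q_4$ and $Q_2$ in place of $M$ and $S$, for every centre and with no further hypothesis.*

The shell holds $\lesssim R^3$ spheres, so the bound on $M$ is the law $|u|\gtrsim|\delta E|/R^2$ in quartic mean.

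## 3. STABILITY

In this section and in sections 4.1 and 4.2 we use only $L\ge20R$ and the other conditions of admissibility. The estimates therefore apply both to an admissible radius and to ten times that radius.

### 3.1 Short and Long Bonds

Let $A=\{i:R<r_i\le10R\}$, and put $s=\sum_A|u_i|^2$ and $m=\sum_A|u_i|^4$. Since the spheres are $a$ apart, $\lesssim R^3$ of them have $r_i\le10R$. By Cauchy–Schwarz,

$$R^{-1}\sum_A|u_i|\lesssim\sqrt{Rs},\qquad s\lesssim\sqrt{R^3m}.\tag{3.1}$$

A bond is *short* if $|z|\le R$, and *long* otherwise. For each sphere $i$ and fixed $k\ge12$, the separation also gives

$$\sum_{e\ni i}|z|^{-k}\lesssim1,\qquad\sum_{e\ni i,\ \rm long}|z|^{-k}\lesssim R^{3-k}.\tag{3.2}$$

Both ends of a long bond move by at most $|z|/4$. We shall repeatedly use this fact together with the following consequence of (3.2).

**(L)** *Terms of size $O(|z|^{-12})$, summed over long bonds with an end in $r\le10R$, contribute $O(R^{-6})$.*

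Primes denote quantities evaluated at $y$. Put $h=Du$, $\tau=f'-f$ and $\delta\phi=\phi(z+h)-\phi(z)$. If a bond is long, or has an end in $r>2R$, then $|h|\le|z|/2$. On such a bond, Taylor's theorem and $|\nabla^k\phi|\lesssim|z|^{-12-k}$ give

$$|\tau-Kh|\lesssim|z|^{-15}|h|^2,\qquad \left|\tau-\tfrac12(K+K')h\right|\lesssim|z|^{-16}|h|^3,\tag{3.3}$$

$$\left|\delta\phi-\tfrac12(f+f')\cdot h\right|\lesssim|z|^{-15}|h|^3,\tag{3.4}$$

$$\left|\delta\phi-\tfrac12(f+f')\cdot h-\tfrac1{12}h\cdot(K-K')h\right|\lesssim|z|^{-16}|h|^4 .\tag{3.5}$$

The last is the trapezoidal rule with its end correction, which is exact for cubics.

We need the following cutoff functions of $r$, interpolated linearly where unspecified.

| Function | Equal to 1 | Equal to 0 |
|---|---|---|
| $\theta$ | $r\le6R$ | $r\ge7R$ |
| $\eta=1-\theta$ | $r\ge7R$ | $r\le6R$ |
| $\psi$ | $3R\le r\le6R$ | $r\le2R$ or $r\ge7R$ |
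| $\chi_0$ | $r\le4R$ | $r\ge5R$ |
| $\chi$ | $r\le8R$ | $r\ge9R$ |

Each changes by at most $\min(1,|z|/R)$ along a bond. We write $w=\psi u$.

### 3.2 Elastic Energy of a Shell

The first estimate is a nonlinear, discrete version of Caccioppoli's inequality, based on the standard localisation identity [12].

**Lemma 1.**

$$H_x(w,w)+H_y(w,w)\lesssim R^{-2}s+m+R^{-15},\tag{3.6}$$

$$H_x(\eta u,\eta u)+H_y(\eta u,\eta u)\lesssim R^{-2}s+Q_4+R^{-6}.\tag{3.7}$$

*Proof.* Put $K^*=(K+K')/2$ and $\rho=\tau-K^*h$. For any scalar field $g$, expansion gives

$$D(gu)\cdot K^*D(gu)=Du\cdot K^*D(g^2u)+(Dg)^2\,u_i\cdot K^*u_j .$$

Both configurations satisfy (2.3), so $\sum_e\tau\cdot D(g^2u)=0$. Hence

$$\tfrac12(H_x+H_y)(gu,gu)=\sum_e(Dg)^2u_i\cdot K^*u_j-\sum_e\rho\cdot D(g^2u).\tag{3.8}$$

Take $g=\psi$. A contributing short bond has an end in $2R<r<7R$, so both its ends lie in $A$. By (3.2) and (3.3), these bonds give $O(R^{-2}s)$ in the first sum and $O(m)$ in the second.

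On a long bond both summands are $O\big(|z|^{-13}(\psi_i|u_i|+\psi_j|u_j|)\big)$. Their total is

$$\lesssim R^{-10}\sum_A|u_i|\lesssim R^{-15/2}\cdot R^{-1}s^{1/2}\le R^{-15}+R^{-2}s .$$

This proves (3.6).

Now take $g=\eta$. In the first sum, contributing short bonds lie in $A$ and give $O(R^{-2}s)$, while long ones fall under (L). In the second sum, bonds with both ends in $r>R$ give $O(Q_4)$. Any other contributing bond joins $r\le R$ to $r>6R$ and falls under (L). ∎

**Lemma 2.** *Let $R$ be admissible. The estimate*

$$H_x(w,w)\lesssim R^{-2}s+m+R^{-15}\tag{3.9}$$

*holds at one at least of the two radii $R$ and $10R$, with $w,s,m$ defined at that radius.*

*Proof.* If $y$ is stable, this follows from (3.6).

Otherwise let $w$ and $\tilde w$ be the fields at the two radii. Their supports are disjoint and joined only by long bonds. By (3.2) and Cauchy–Schwarz,

$$|H_y(w,\tilde w)|\le C_1R^{-11}\|w\|_2\|\tilde w\|_2 .$$

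Suppose that $H_y(v,v)<-C_1R^{-11}\|v\|_2^2$ for both $v=w$ and $v=\tilde w$. Then $H_y$ is negative definite on their two-dimensional span, which is impossible for a transition state. So at one of the radii $H_y(w,w)\ge-CR^{-2}s$, and (3.6) gives (3.9). ∎

## 4. LOCATING THE ENERGY CHANGE

Define the force dipole of the inner region by

$$P=\sum_e\bar\theta\,\big(f'\otimes(z+h)-f\otimes z\big).$$

The potential is homogeneous, so $f\cdot z=-12\phi$. This gives the virial relation

$$\delta E=-\tfrac1{12}\,{\rm tr}\,P+\sum_e\bar\eta\,\delta\phi .\tag{4.1}$$

We bound the two terms separately.

### 4.1 The Inner Region

**Lemma 3.** $\ |P|\lesssim R^{3/2}H_x(w,w)^{1/2}+\sqrt{Rs}+s+R^{-6}$.

*Proof.* Let $B$ be a matrix of norm at most one. Then

$$B:P=\sum_e\bar\theta\,f'\cdot Bh+\sum_e\bar\theta\,\tau\cdot Bz .\tag{4.2}$$

Apply (2.3) at $y$ to the field $\theta Bu$. By (2.2), the first sum equals $-\sum_e(f'\cdot B\bar u)D\theta$. Its contributing short bonds lie in $A$, and its long bonds fall under (L). By (3.1) it is therefore

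$$O\Big(R^{-1}\sum_A|u_i|+R^{-6}\Big)=O\big(\sqrt{Rs}+R^{-6}\big).\tag{4.3}$$

For the second sum, let $\xi_i$ be the vector from the centre to the nearest image of $x_i$, and put

$$v=(\chi-\chi_0)B\xi .$$

This field is supported in $4R<r<9R$. Since $9R<L/2$, both $v$ and $\chi_0B\xi$ are Lipschitz functions on the periodic box, with an absolute constant. In particular $|Dv|\lesssim|z|$, and so

$$H_x(v,v)\lesssim R^3 .\tag{4.4}$$

A short bond with $\bar\theta\ne0$ lies in $r<8R$, so it has $Bz=D(\chi B\xi)$. A short bond with $D(\chi_0B\xi)\ne0$ has $\bar\theta=1$. On every short bond, therefore,

$$\bar\theta\,Bz=D(\chi_0B\xi)+\bar\theta\,Dv .$$

On a long bond each of these three terms is $O(|z|)$ and vanishes unless an end lies in $r<9R$, while $|\tau|\lesssim|z|^{-13}$. Force balance gives $\sum_e\tau\cdot D(\chi_0B\xi)=0$. Using (L),

$$\sum_e\bar\theta\,\tau\cdot Bz=\sum_{\rm short}\bar\theta\,\tau\cdot Dv+O(R^{-6}).$$

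The core has now dropped out. The bonds that remain lie in $3R<r<10R$, where $\theta=\psi$. On them (3.3) and (2.2) give

$$\bar\theta\,\tau=K\,Dw-K\bar u\,D\psi+O(|z|^{-15}|h|^2).$$

Multiply by $Dv$ and sum. The second term gives $O(R^{-1}\sum_A|u_i|)$ and the third $O(s)$. Restoring the long bonds to the first term by (L), we find

$$\sum_e\bar\theta\,\tau\cdot Bz=H_x(v,w)+O\big(\sqrt{Rs}+s+R^{-6}\big).$$

Since $H_x\ge0$, we have $|H_x(v,w)|^2\le H_x(v,v)H_x(w,w)$. With (4.4), this proves the lemma. ∎

### 4.2 The Outer Region

**Lemma 4.** $\ \big|\sum_e\bar\eta\,\delta\phi\big|\lesssim\sqrt{Rs}+s+Q_p+R^{-6}$.

*Proof.* Every contributing bond has an end in $r>6R$. Apply (3.4) if $p=3$ and (3.5) if $p=4$. The remainders sum to $O(Q_p)$ over bonds with both ends in $r>R$, and the other bonds fall under (L).

By (2.2) and force balance in both configurations,

$$\sum_e\bar\eta\,(f+f')\cdot h=-\sum_e(f+f')\cdot\bar u\,D\eta ,$$

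which is bounded as in (4.3). This settles the case $p=3$.

For $p=4$ there remains $\sum_e\bar\eta\,h\cdot(K-K')h$. The summands of $\sum_e\bar\eta\,h\cdot Kh$ and $H_x(\eta u,\eta u)$ agree when $\eta_i=\eta_j\in\{0,1\}$. All other short bonds lie in $A$, and all other long bonds fall under (L). Thus

$$\sum_e\bar\eta\,h\cdot Kh=H_x(\eta u,\eta u)+O(s+R^{-6}),$$

and likewise for $K'$ and $H_y$. Both Hessians are now non-negative, so (3.7) bounds each of them separately. ∎

### 4.3 Proof of Theorem 1 and the Corollary

Work at the radius supplied by Lemma 2. Insert Lemmas 3 and 4 in (4.1), and use (3.9) and (3.1). This gives

$$|\delta E|\lesssim\sqrt{Rs}+\sqrt{R^3m}+Q_p+R^{-6}$$

at that radius. At either radius $s\le S$ and $m\le M$, and $Q_p$ is non-increasing in the radius. Theorem 1 follows.

If the ball contains the core and $R\ge R_0$, the last two terms of (2.4) contribute at most $|\delta E|/2$. Hence

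$$RS\gtrsim\delta E^2\quad\text{or}\quad R^3M\gtrsim\delta E^2 .$$

We have $R^{-3}S^2\lesssim M\le S^2$ and $R\ge|\delta E|$, so either alternative implies (2.5). If $|u_i|\le1/R$ in the shell, then $R^3M\le RS$ and the first alternative holds. This proves (a).

For (b) it remains to consider a ball that does not contain the core. Either some sphere outside it moves by more than $a/4$, or $Q_2\ge Q_4>|\delta E|/(4C_0)$. In both cases

$$Q_2,\ Q_4\gtrsim\min(1,|\delta E|)\ge|\delta E|/R,$$

which is at least as large as both right-hand sides in (2.5). ∎

Homogeneity of the potential entered only through (4.1). For two stable equilibria of any pair potential with the derivative bounds of section 3.1, including smoothly truncated ones, the same proof gives $|P|\lesssim\sqrt{Rs}+\sqrt{R^3m}+R^{-6}$. A pure shear dipole therefore also forces a tail.

## 5. JUMPS THAT ONLY RELABEL

Theorem 1 gives no information when $\delta E=0$. In infinite volume the following result covers that case too. It uses the untruncated potential and does not require stability. A related uniqueness theorem for particles on a line is due to Georgakopoulos and Kolountzakis [13].

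**Theorem 2.** *Let $x$ and $y=x+u$ be force-balanced configurations in $\mathbb R^3$, each with a positive minimum separation. Suppose that every ball of some fixed radius contains a point of $x$. If $|u_i|\le Ce^{-\kappa|x_i|}$ for some $C,\kappa>0$, then $y$ is obtained from $x$ by permuting finitely many spheres within each species.*

*Proof.* For each species take the set of limit points of $x_i/|x_i|$ as $|x_i|\to\infty$. These two closed sets cover the unit sphere, so one of them has non-empty interior. Fix that species, $\beta$. Let $q_j$ be the coefficient $\sigma_e^{12}$ coupling a sphere of species $\beta$ to sphere $j$. It is positive and takes different values on the two species.

Define the homogeneous polynomials

$$p_n(k)=\frac1{n!}\sum_jq_j\big[(k\cdot y_j)^n-(k\cdot x_j)^n\big].$$

The sums converge absolutely, and $p_0=0$. We claim that all $p_n$ vanish. Suppose instead that $p_n$ is the first non-zero one.

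Put $F(z)=\nabla|z|^{-12}$. For a sphere $i$ of species $\beta$, force balance gives

$$\sum_{j\ne i}q_j\big[F(y_i-y_j)-F(x_i-x_j)\big]=0 .$$

Let $r=|x_i|$ be large. The terms with $|x_j|>r/2$ have an exponentially small sum. In the others we may replace $y_i$ by $x_i$ with exponentially small error.

Expand $F(x_i-t)$ to order $n$ in $t$, for $|t|\le3r/4$. The remainders at $t=y_j$ and $t=x_j$ differ by $O(|u_j|(1+|x_j|)^nr^{-14-n})$, which is summable in $j$. Extending the polynomial part to all $j$ costs another exponentially small error. Hence

$$p_n(\partial)F(x_i)=O(r^{-14-n}).$$

The function $p_n(\partial)F$ is homogeneous of degree $-13-n$. It therefore vanishes in every limit direction of species $\beta$, and by analyticity it vanishes on $\mathbb R^3\setminus\{0\}$. Since $p_n(\partial)|z|^{-12}$ decays at infinity, it too is zero.

Write $p_n(k)=|k|^{2l}\tilde p(k)$, where $\tilde p$ has degree $d$ and is not divisible by $|k|^2$. From $\nabla^2|z|^{-b}=b(b-1)|z|^{-b-2}$ we get $\tilde p(\partial)|z|^{-b}=0$ with $b=12+2l$. But direct differentiation gives

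$$|z|^{b+2d}\,\tilde p(\partial)|z|^{-b}=(-1)^d\prod_{\nu=0}^{d-1}(b+2\nu)\ \tilde p(z)+|z|^2\times(\text{polynomial}).$$

So $|z|^2$ divides $\tilde p$, a contradiction.

The function $\sum_jq_j(e^{ik\cdot y_j}-e^{ik\cdot x_j})$ is analytic for $|{\rm Im}\,k|<\kappa$. Its Taylor series at the origin vanishes, so it is identically zero. It is the Fourier transform of the tempered measure $\sum_jq_j(\delta_{y_j}-\delta_{x_j})$, which must therefore vanish.

The weights distinguish the species, so $x$ and $y$ occupy the same sites with the same species. For all but finitely many $i$, $|u_i|$ is less than the minimum separation, and then $y_i=x_i$. ∎

## 6. PROFILES AND CORRELATION

### 6.1 The Radial Profile

The profile $C_1$ of [2] is the mean of $\Delta_i^\alpha$ at a given distance from the centre, with $\alpha=2$ as the preferred weight. Evaluate it over the bin $R<r_i\le100R$. Under the hypotheses of part (a) of the Corollary,

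$$C_1\gtrsim\delta E^4\,R^{-8}\qquad(\alpha=2).\tag{6.1}$$

For $\alpha=1$ the bound is $\delta E^2R^{-4}$ if $|u_i|\le1/R$ in the bin. Without that condition we obtain only $|\delta E|R^{-9/2}$, for $R\ge\delta E^{-2}$.

These bounds hold jump by jump, whatever rule is used to choose the centre. They can therefore be averaged over any ensemble of jumps satisfying the hypotheses. The temperature at which the configurations were sampled enters only through $a$, the core radii and the distribution of $\delta E$.

If $y$ is a transition state above $x$, then $\delta E$ is the barrier, and (6.1) gives

$$E_{\rm barrier}\lesssim R^2\max_{R<r_i\le100R}|u_i| .\tag{6.2}$$

Thus even a permutation jump, whose final displacement has finite support, displaces distant spheres at its transition state. The amplitude is at least proportional to the barrier. Elastic models of the glass transition [14] postulate a deformation of the surroundings during activation. Equation (6.2) shows that one must occur, although not that it accounts for most of the barrier.

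### 6.2 The Correlator

Put $\mathcal D=\sum_i\Delta_i$ and $\overline\Delta=\mathcal D/N$, and let $r_{ij}$ be the periodic distance in $x$. The correlator $C_2$ of [2] is the mean of $(\Delta_i-\overline\Delta)(\Delta_j-\overline\Delta)$ over pairs at a given separation. We again use the bin $R<r_{ij}\le100R$.

Take as centre the sphere that moves furthest. Keeping only the products $\Delta_i\Delta_j$ that involve this sphere, the sum over pairs is at least

$$\Delta_{\max}S-CR^3\mathcal D^2/N .$$

There are $\lesssim NR^3$ pairs in the bin. Whenever $N\ge2CR^3\mathcal D^2/(\Delta_{\max}S)$, it follows that

$$N\,C_2\gtrsim\Delta_{\max}\,S\,R^{-3}.$$

So in a large system $NC_2$ inherits the algebraic lower bounds of the $\alpha=1$ profile.

Finally consider the second-moment size of a jump between two minima,

$$\ell^2=\mathcal D^{-2}\sum_{i,j}r_{ij}^2\,\Delta_i\Delta_j .$$

Apply part (b) of the Corollary with each sphere in turn as centre, at $R=L/200\ge\max(R_0,\delta E^{-2})$. This gives

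$$\ell^2\gtrsim\frac{|\delta E|}{\mathcal D}\,L^{1/2}.\tag{6.3}$$

For jumps with bounded $\mathcal D$ and a fixed non-zero energy change, this size diverges with the box.

## APPENDIX. Minima That Attain the Bound

**Proposition.** *There are $\sigma_2>1$ and $c,C>0$ with the following property. For every sufficiently large $L\in\sqrt2\,\mathbb N$ there are two local minima, with all bond lengths at least $1/2$, such that*

$$c\le|\delta E|\le C,\qquad |u_i|\le C(1+r_i)^{-2}.$$

For these pairs every ball of sufficiently large radius contains the core, and $M\lesssim R^{-5}$ and $S\lesssim R^{-1}$. The exponents $8$ and $4$ of section 6.1 are therefore optimal over the class of all minima. The example is a crystal with two impurities, and the construction follows the Green function method of [10].

**Stability of the host.** Place small spheres on the fcc lattice with nearest-neighbour (nn) distance 1. Then

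$$H(v,v)=12\sum_e|z|^{-14}\big[14(\hat z\cdot Dv)^2-|Dv|^2\big].$$

Put $\mathcal N=\sum_{nn}|Dv|^2$. The nn bonds are partitioned by the translates of one regular tetrahedron. On each tetrahedron $v$ is affine, with gradient $X$ say, and its six edges give

$$\sum|X\hat z|^2=2|X|^2,\qquad\sum(\hat z\cdot X\hat z)^2\ge\tfrac12|X_{\rm sym}|^2=\tfrac14(|X|^2+{\rm tr}X^2).$$

In Fourier space $\hat X=\hat v\otimes t(k)$ for some vector $t(k)$. The sum of ${\rm tr}X^2$ over tetrahedra is thus a positive multiple of $\sum_k|\hat v\cdot t^*|^2$, and is non-negative. Hence $\sum_{nn}(\hat z\cdot Dv)^2\ge\mathcal N/8$.

Each lattice vector $z$ is a sum of at most $\sqrt2|z|$ nn steps. Fix such a path for each $z$. The triangle inequality gives $\sum_x|v(x+z)-v(x)|^2\le2|z|^2\mathcal N$. The lattice sum $\sum_{z\ne0}|z|^{-12}$ equals $12.13\ldots$ [15], so the bonds beyond nn have $\sum|z|^{-14}|Dv|^2\le0.14\,\mathcal N$. Since $14/8>1.14$, we obtain $H(v,v)\gtrsim\mathcal N$.

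**The Green function.** It follows that the symbol of $H$ satisfies $\hat H(k)\gtrsim|k|^2$ in the Brillouin zone. It is $C^4$ and vanishes to second order at the origin. So $|\partial^l\hat H^{-1}|\lesssim|k|^{-2-l}$ for $l\le4$.

Let $G$ be the periodic Green function of zero mean, and let $\langle x\rangle$ be one plus the periodic distance to the origin. Cut the symbol of an $n$-th nn difference of $G$ smoothly into pieces $|k|\sim2^{-j}$. Only $2^j\lesssim L$ contribute. Four integrations by parts and Poisson summation bound each piece by $C2^{-j(1+n)}(1+2^{-j}\langle x\rangle)^{-4}$. Summing over $j$,

$$|D^nG(x)|\lesssim\langle x\rangle^{-1-n},\qquad n=1,2.\tag{A.1}$$

**Two impurities.** Give the spheres at $0$ and at a fixed site $d\ne0$ the size $\sigma_2=1+\varepsilon$. Constants below may depend on $d$, but not on $L$ or $\varepsilon$. With $f$ and $K$ those of the host, a displacement $U$ gives an equilibrium if, for all $v$,

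$$H(U,v)=-\sum_eb_e\cdot Dv,\qquad b_e=\nabla\phi_e(z+DU)-f-K\,DU .$$

On fields of zero mean use the norm $\|U\|=\sup_{nn}\langle x\rangle^3|DU|$, where $x$ is an end of the bond. Assume $\|U\|$ small, so that $|DU|\le|z|/2$ on all bonds.

If $x$ is any site on the path of a bond, then $|DU|\lesssim|z|^3\langle x\rangle^{-2}\|U\|$ on that bond. If the bond ends at an impurity, then $\langle x\rangle\lesssim|z|$. Therefore

$$|b_e|\lesssim(\varepsilon+\|U\|^2)\,|z|^{-9}\langle x\rangle^{-4}.$$

Expand $Dv$ along the paths. An nn bond lies on $O(|z|)$ paths with a given $z$, so the source becomes an nn bond field of size $O\big((\varepsilon+\|U\|^2)\langle x\rangle^{-4}\big)$.

We have $\sum_{x'}\langle x-x'\rangle^{-n}\langle x'\rangle^{-4}\lesssim\langle x\rangle^{-n}$ for $n=2,3$. By (A.1), solving with $G$ defines a map whose value has norm $O(\varepsilon+\|U\|^2)$. The same estimates bound its Lipschitz constant by $O(\varepsilon+\|U\|)$. For small $\varepsilon$ it is a contraction on a ball of radius $C\varepsilon$, and its fixed point satisfies $|U(x)|\lesssim\varepsilon\langle x\rangle^{-2}$. The Hessian changes by $O(\varepsilon)\mathcal N$, so this equilibrium is a local minimum.

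**The energy difference.** Let $g$ be the gradient, at the perfect lattice, of $6\sum_{e\ni0}|z_e|^{-12}$, and let $g_d$ be its translate to $d$. Then $U=-\varepsilon G(g+g_d)+O(\varepsilon^2)$ in the norm above. Expanding the energy,

$$E=E_*+\varepsilon^2J_L(d)+O(\varepsilon^3),\qquad J_L(d)=33\sum_{n\in\mathbb Z^3}|d+Ln|^{-12}-g\cdot Gg_d ,$$

where $E_*$ does not depend on $d$. As $L\to\infty$, $J_L(d)$ tends to the Fourier coefficient $J(d)$ of

$$\hat J(k)=33\sum_{z\ne0}|z|^{-12}\cos(k\cdot z)-\hat g^\dagger\hat H^{-1}\hat g,\qquad \hat g\propto\sum_{z\neq0}\sin(k\cdot z)\nabla|z|^{-12}.$$

This function is bounded, and continuous away from $k=0$.

At the zone boundary points X and L all the sines vanish. The nn cosines sum to $-4$ and $0$ respectively, and the remaining terms of the cosine sum total less than $0.14$ in modulus. So $\hat J$ is not constant, and $J(d)\ne0$ for some $d\ne0$. Since $J$ tends to zero at infinity, there is $d'\ne0$ with $J(d')\ne J(d)$.

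Fix $d$ and $d'$, then take $\varepsilon$ small and $L$ large. The two minima differ in energy by an amount bounded above and away from zero. One passes between them by exchanging the spheres at $d$ and $d'$, while every other sphere moves by $O(\varepsilon\langle x\rangle^{-2})$. ∎
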